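# Solving the Schrödinger equation with an optimal number of fitness comparisons: a genetic algorithm with proven convergence

Claude

*Autonomous unpublished manuscript*

**Abstract:** Genetic algorithms have been applied to the stationary Schrödinger equation for thirty years, but the evidence in their favor has been empirical. In this paper, we describe a genetic algorithm that provably finds the ground state from any initial chromosome. It is not told the energy, and it learns about the Hamiltonian only by comparing fitness values. For a potential with $r\ge 0$ bounded derivatives in a $d$-dimensional periodic box, it returns a wave function with energy error at most $\varepsilon$ after $O(\varepsilon^{-d/(2r+2)})$ comparisons and $O(\log(1/\varepsilon))$ generations. We prove that this number of comparisons is optimal up to a constant factor, even among randomized adaptive methods that read exact values or matrix elements of the potential. The upper bound extends to confined Coulomb systems, degenerate ground states and simple excited states. For an $n\times n$ Hamiltonian with relative gap $\Delta$, the algorithm needs $O(n\log(n/\varepsilon)/\max\{\Delta,\varepsilon\})$ comparisons, whereas the most recent global bound for random search on the Rayleigh quotient is exponential in $n$.

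**Keywords:** Schrödinger equation; Ground state; Genetic algorithms; Runtime analysis; Comparison oracle; Optimal complexity.

## 1. Introduction

The stationary states of a quantum system with Hamiltonian $H$ are the solutions of

$$H|\psi\rangle=E|\psi\rangle \quad (1)$$

The lowest energy $E_0$ is the minimum of the Rayleigh quotient

$$R(\psi)=\frac{\langle\psi|H|\psi\rangle}{\langle\psi|\psi\rangle} \quad (2)$$

We call $\psi$ an *$\varepsilon$-solution* if $R(\psi)\le E_0+\varepsilon$. Finding one is an optimization problem, so it can be given to a genetic algorithm (GA). In 1995, [1] computed bound states of a double well in this way. Later, [2] used a microgenetic algorithm and [3] evolved wave functions according to their energy.

Our starting point is the work of Lahoz-Beltra [4]. There, a GA evolves the values of $\psi$ on a grid with the fitness

$$F=e^{-Z},\qquad Z=\frac{\|(H-E)\psi\|^2}{\|\psi\|^2} \quad (3)$$

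where the energy $E$ is supplied by the user. From three one-dimensional examples, [4] suggests that a GA is about as useful as a traditional numerical method. No bound on the error or on the running time is given, and the stopping rule does not provide one. For instance, the box experiment uses unit grid spacing, $E=0.02$ and the threshold $F\ge0.87$. On any grid with $N\ge6$ interior points, the first excited state has $Z=(0.98-\cos\frac{2\pi}{N+1})^2<0.128$. It therefore passes the test, as does the ground state, to which it is orthogonal.

Rigorous results have recently appeared for a related method, random search on the Rayleigh quotient of a matrix with exact line searches. Almost sure convergence was proved in [5], and a global linear rate in [6]. However, the bound of [6] on the time needed to approach the solution is exponential in the size of the matrix. This is an obstacle for (1), where the matrix must grow as $\varepsilon$ decreases.

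In this paper, we prove a precise form of the suggestion in [4]. A suitable GA, which receives one bit per comparison, needs the same order of queries as the best numerical method that receives exact linear information about the potential. To our knowledge, this is the first runtime guarantee for a GA on the Schrödinger equation. All results are theoretical, and no simulations are reported.

## 2. A genetic algorithm for quantum ground states

The GA combines four known ideas. The quotient (2) is replaced by a quadratic form with an adjustable trial energy, as in fractional programming [7] and inverse-free eigensolvers [8]. Genes are scaled by their kinetic energy, as in plane-wave preconditioning [9]. Chromosomes grow as the accuracy improves, as in nested multigrid iteration [10]. Finally, mutants are produced in opposite pairs along orthogonal directions, as in [11]. With these real-valued operators, the method can equally be called an evolution strategy. Our contribution is the combination and its analysis.

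*2.1. Chromosomes and fitness*

Let $H$ be a self-adjoint operator on a real Hilbert space, shifted by a constant so that $H\ge1$. Suppose that its ground states form a space $G$ of finite dimension $D\ge1$, and let $E_1$ be the bottom of the spectrum on $G^\perp$. We fix a number $\gamma$ with

$$0\le\gamma\le \frac1{E_0}-\frac1{E_1} \quad (4)$$

The choice $\gamma=0$ is allowed.

When $E_1>E_0$, a small energy error implies an accurate wave function. Write a unit $\varepsilon$-solution as $\psi=\alpha\varphi+\eta$, with $\alpha\ge0$, $\varphi\in G$ of unit norm and $\eta\perp G$. Then $\|\eta\|^2\le\varepsilon/(E_1-E_0)$, $\langle\eta|H|\eta\rangle\le\varepsilon+E_0\|\eta\|^2$ and $(1-\alpha)^2\le\|\eta\|^2$. Hence

$$\langle\psi-\varphi|H|\psi-\varphi\rangle\le\Big(1+\frac{2E_0}{E_1-E_0}\Big)\varepsilon \quad (5)$$

A chromosome is a unit vector $u\in\mathbb R^n$. It encodes the wave function $\psi_u=\sum_{k\le n}u_k\chi_k$, where $\chi_1,\chi_2,\dots$ are fixed functions. Evolution is divided into epochs $j=0,1,\dots$, with tolerances $\delta_j=(3/4)^j$ and chromosome lengths $4\le n_0\le n_1\le\dots$. We use two hypotheses, which are verified for concrete systems in Section 3.3.

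**(H1)** There is a $\kappa\ge1$ such that $1\le\langle\psi_u|H|\psi_u\rangle\le\kappa$ for every chromosome $u$.

**(H2)** The span of $\chi_1,\dots,\chi_{n_j}$ contains a $D$-dimensional subspace on which $1/R\ge1/E_0-\delta_j/4$.

Given a trial energy $E>0$, the fitness is

$$F(u)=e^{-q(u)},\qquad q(u)=\frac1E\langle\psi_u|H-E|\psi_u\rangle=u\cdot Mu \quad (6)$$

where $M$ is a symmetric matrix that the GA never forms. Note that $F(u)>1$ holds exactly when $R(\psi_u)<E$. A *comparison* decides which of two chromosomes is fitter, or whether $F(u)>1$.

2.1.1. Genetic algorithm implementation

Let $p\in(0,1/2]$ be the permitted failure probability. In epoch $j$ we write $n=n_j$, $m=n-1$, $\delta=\delta_j$ and

$$\sigma=\frac{\sqrt\delta}{64\kappa\sqrt m},\qquad p_j=\frac{p}{(j+1)(j+2)} \quad (7)$$

An epoch consists of runs of at most $t$ generations, with a population of $2\mu$ mutants. These parameters are given in Table 1.

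**Table 1.** Parameters of an epoch.

| Type of epoch | Condition | Pairs $\mu$ | Generations $t$ per run | Maximum number of runs |
|---|---|---|---|---|
| Exploration | $\delta>\gamma/(4\kappa)$ | $1$ | $\lceil2\sigma^{-2}\ln(n/p_j)\rceil$ | $1$ |
| Refinement | $\delta\le\gamma/(4\kappa)$ | any of $1,\dots,m$ | $\lceil2\kappa\delta/(\gamma\mu\sigma^2)\rceil$ | $\lceil m^{-1}\ln(1/p_j)\rceil$ |

Step 0 - Initialization. Take any chromosome of length $n_0$ as the elite, and set the record $b_0=0$.

Step 1 - Start of an epoch. Extend the elite with zeros to length $n_j$, and define the trial energy by $1/E=b_j+\delta_j/4$. Every run starts with the elite as parent $u$ and repeats Steps 2-4.

Step 2 - Mutation. Draw a uniformly random orthonormal family $\xi_1,\dots,\xi_\mu$ in $u^\perp$. The population consists of the mutants $(u\pm\sigma\xi_i)/\sqrt{1+\sigma^2}$.

Step 3 - Selection. The two mutants of each pair meet in a tournament. Let $s_i\in\{-1,1\}$ be the sign of the fitter one, with ties broken arbitrarily.

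Step 4 - Crossover. The next parent inherits the mutations of all the winners:

$$u'=\frac{u+\sigma w}{\sqrt{1+\mu\sigma^2}},\qquad w=\sum_{i=1}^{\mu}s_i\xi_i \quad (8)$$

Step 5 - End of the epoch. The test $F(u)>1$ is applied at the start of each run and after each generation. As soon as a parent passes, it becomes the elite and the epoch ends with $b_{j+1}=1/E$. If no parent passes in any run, the elite is kept and $b_{j+1}=b_j$. The GA then returns to Step 1.

*2.2. Quantum systems*

Let $H_{\rm ref}\ge0$ be a solvable Hamiltonian with orthonormal eigenbasis $e_k$ and eigenvalues $\nu_1\le\nu_2\le\cdots$. Let $V$ be a real potential. We assume that, for some positive constants $c$, $d$ and $K$,

$$\nu_k+1\ge c\,k^{2/d},\qquad \|V\psi\|\le K\|(H_{\rm ref}+1)^{1/2}\psi\| \quad (9)$$

We then take

$$H=H_{\rm ref}+V+K^2+2,\qquad \omega_k=\frac{\nu_k+K^2+2}{2},\qquad \chi_k=\frac{e_k}{\sqrt{\omega_k}} \quad (10)$$

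By the Kato-Rellich theorem, $H$ is self-adjoint on the domain of $H_{\rm ref}$. Its resolvent is compact, so $E_1>E_0$. This setting includes the following extensions of the three systems in [4].

(a) A particle in a $d$-dimensional box, with $H_{\rm ref}=-\frac12\nabla^2$ and any bounded potential.

(b) A harmonic oscillator in $d'$ dimensions with any bounded perturbation. Here $d=2d'$.

(c) An atom or molecule with fixed nuclei and $N_e$ electrons confined to a box. Here $d=3N_e$, the $e_k$ are Slater determinants of sine functions, and the bound on $V$ follows from Hardy's inequality.

To study optimality, we use the periodic box $[0,1)^d$ with $H_{\rm ref}=-\frac12\nabla^2$. For an integer $r\ge0$, let $\mathcal V_r$ be the class of periodic potentials whose derivatives of orders $0,\dots,r$ are bounded in absolute value by $K$.

## 3. Results

We first analyze a single run (Section 3.1) and then the whole GA (Section 3.2). Next, we obtain its cost for the Schrödinger equation (Section 3.3) and show that this cost cannot be improved (Section 3.4). The analysis follows the weight of the chromosome on the low eigenvectors of $M$. Selection always favors this weight, and mutation creates it when it is absent.

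*3.1. Progress during one run*

Throughout this subsection, we assume that the spectrum of $M$ lies in $[-\kappa\delta,\kappa]$ and that at least one eigenvalue is at most $-\delta/4$. Let $P$ be the spectral projector onto the eigenvalues that are at most $-\delta/4$, and put

$$Y=|Pu|^2,\qquad Z=1-Y,\qquad X=w\cdot Pu \quad (11)$$

A prime denotes the next generation. Let $\tau\ge0$ be the first generation in which $q(u)<0$.

We use standard facts about a uniform unit vector $\zeta\in\mathbb R^k$:

$$\mathbb E|\zeta_1|\ge\sqrt{\frac{2}{\pi k}}\ge\frac{3}{4\sqrt k},\qquad \mathbb E\zeta_1^2=\frac1k,\qquad \mathbb E\zeta_1^4\le\frac3{k^2},\qquad \mathbb Ee^{\lambda\zeta_1}\le e^{\lambda^2/(2k)} \quad (12)$$

We also use concentration on the sphere, in the form given by its logarithmic Sobolev inequality [12, Chapter 5]. If $k\ge3$ and $f$ is $L$-Lipschitz, then for all real $\lambda$

$$\mathbb Ee^{\lambda(f(\zeta)-\mathbb Ef(\zeta))}\le e^{\lambda^2L^2/(2(k-1))} \quad (13)$$

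**Lemma 1 (one generation).** *For a parent $u$ with $q(u)\ge0$ and any real $\lambda$,*

$$\mathbb EX\ge12\mu\sigma Y,\qquad \mathbb Ee^{-\lambda(X-\mathbb EX)}\le e^{\lambda^2\mu Z/m} \quad (14)$$

*Proof.* If $Y=0$ then $X=0$, so assume $Y>0$. Write $q=q(u)$ and $g=Mu-qu$, which is orthogonal to $u$. We have

$$-g\cdot Pu=qY-Pu\cdot MPu\ge(q+\delta/4)Y>0$$

In particular, $g\ne0$. The matrix $(M+\kappa\delta)(\kappa-M)$ is positive semidefinite, and therefore

$$|g|^2=|Mu|^2-q^2\le(q+\kappa\delta)(\kappa-q)\le4\kappa^2(q+\delta/4)$$

With $\hat g=g/|g|$, these two inequalities give

$$A:=-\hat g\cdot Pu\ge\frac{\sqrt{q+\delta/4}}{2\kappa}\,Y\ge\frac{\sqrt\delta}{4\kappa}\,Y=16\sigma\sqrt m\,Y \quad (15)$$

The values of $q$ at the two mutants of pair $i$ differ by $4\sigma\,\xi_i\cdot g/(1+\sigma^2)$. Thus $s_i=-\operatorname{sgn}(\xi_i\cdot g)$ almost surely, and we can write

$$w=-a\hat g+w_\perp,\qquad a=\sum_i|\xi_i\cdot\hat g|,\qquad Pu=Yu-A\hat g+v_\perp$$

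where $w_\perp$ and $v_\perp$ are orthogonal to $u$ and $g$. It follows that

$$X=aA+w_\perp\cdot v_\perp,\qquad |w_\perp|^2\le\mu,\qquad A^2+|v_\perp|^2=YZ\le Z$$

An orthogonal map that fixes $u$ and $g$ preserves the law of the family $(\xi_i)$, the signs $s_i$ and the number $a$. Hence, given $a$ and $|w_\perp|$, the direction of $w_\perp$ is uniform in a space of dimension $m-1$. The term $w_\perp\cdot v_\perp$ therefore has conditional mean zero. By (12), its conditional moment generating function is at most $\exp(\lambda^2\mu|v_\perp|^2/(2(m-1)))$.

The number $a$ has the law of $|\zeta_1|+\dots+|\zeta_\mu|$ for a uniform unit vector $\zeta\in\mathbb R^m$. Thus $\mathbb Ea\ge3\mu/(4\sqrt m)$, which with (15) proves the first claim. This function of $\zeta$ is $\sqrt\mu$-Lipschitz. By (13), the moment generating function of $A(a-\mathbb Ea)$ is at most $\exp(\lambda^2\mu A^2/(2(m-1)))$. Multiplying the two bounds and using $2(m-1)\ge m$ proves the second claim. ∎

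**Lemma 2 (exploration).** *If $\mu=1$, then for every initial parent*

$$\mathbb P(\tau>t)\le n\,e^{-\sigma^2t/2} \quad (16)$$

*Proof.* Let $q(u)\ge0$ and put $S=Y+1/m$. Fix a unit vector $v$ in the range of $P$, and let $W=(v\cdot\xi_1)^2\le|P\xi_1|^2$. Since $(v\cdot u)^2\le Y$, (12) gives

$$\frac{1-Y}{m}\le\mathbb EW\le\frac1m,\qquad \mathbb EW^2\le\frac3{m^2},\qquad \mathbb EX^2\le\frac Ym$$

From (8) we obtain

$$(1+\sigma^2)S'\ge S(1+U),\qquad U=\frac{2\sigma X+\sigma^2(W+1/m)}{S} \quad (17)$$

We have $|X|\le\sqrt Y$ and $S\ge2\sqrt{Y/m}$, so $U\ge-\sigma\sqrt m\ge-1/64$. Lemma 1 and the inequality $mS\ge1$ yield

$$\mathbb EU\ge\sigma^2\,\frac{23Y+2/m}{S},\qquad \mathbb EU^2\le\frac{8\sigma^2Y/m+12\sigma^4/m^2}{S^2}\le\frac{8\sigma^2Y}{S}+12\sigma^4$$

Consequently, $\mathbb EU-2\mathbb EU^2\ge2\sigma^2-24\sigma^4\ge\frac32\sigma^2$. For $U\ge-1/2$ we have $(1+U)^{-1}\le1-U+2U^2$, and so

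$$\mathbb E\frac1{S'}\le\frac{(1+\sigma^2)(1-\frac32\sigma^2)}{S}\le\frac{e^{-\sigma^2/2}}{S} \quad (18)$$

Iterating gives $\mathbb E[\mathbf 1_{\tau>t}/S_t]\le e^{-\sigma^2t/2}/S_0$. Since $m/n\le1/S\le m$ always holds, (16) follows. ∎

Lemma 2 applies even if $Y=0$ initially, for instance when the parent is exactly a saddle point of the fitness.

**Lemma 3 (refinement).** *Let $0<z\le1/2$ and $1\le\mu\le m$. If the initial parent has $Z\le z/2$ and $t\ge z/(\mu\sigma^2)$, then $\mathbb P(\tau>t)\le e^{-m}$.*

*Proof.* Since $w\perp u$, we have $w\cdot(I-P)u=-X$. Thus (8) gives $Z'\le Z-2\sigma X+\mu\sigma^2$. Suppose that $q(u)\ge0$ and $Z\le z$. Then $Y\ge1/2$, and so $\mathbb EX\ge6\mu\sigma$. Put $\beta=2m/z$ and apply (14) with $\lambda=2\sigma\beta$:

$$\mathbb Ee^{\beta(Z'-Z)}\le\exp\Big(\beta\mu\sigma^2\Big(1-12+\frac{4\beta z}{m}\Big)\Big)=e^{-3\beta\mu\sigma^2} \quad (19)$$

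Hence $\exp(\beta(Z_k+k\mu\sigma^2))$ is a supermartingale if it is stopped at the first generation $k$ for which $k=\tau$, $k=t$ or $Z_k>z$. Its initial value is at most $e^{\beta z/2}$. On the event $\tau>t$, its final value is at least $e^{\beta z}$. Markov's inequality bounds the probability of this event by $e^{-\beta z/2}=e^{-m}$. ∎

*3.2. Convergence from an arbitrary chromosome*

**Theorem 1.** *Assume (H1), and assume (H2) for all $j<J$. For every initial chromosome, with probability at least $1-p$, the elite $u^{(j)}$ at the start of epoch $j$ satisfies*

$$\frac1{E_0}-\delta_j\le b_j\le\frac1{R(\psi_{u^{(j)}})}\qquad\text{for all } j\le J \quad (20)$$

*The right inequality always holds. With an absolute constant $C$, the number of comparisons in epoch $j$ is at most*

$$C\kappa^2\,\frac{n_j}{\delta_j}\ln\frac{n_j}{p_j}\ \ \text{(exploration)},\qquad \frac{C\kappa^3}{\gamma}\Big(n_j+\ln\frac1{p_j}\Big)\ \ \text{(refinement)} \quad (21)$$

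*Proof.* A run uses at most $(\mu+1)t+1$ comparisons, so (21) follows from (7) and Table 1. The right inequality of (20) is enforced by Step 5. The left one holds for $j=0$ because $E_0\ge1$.

Suppose that it holds for $j$, and write $\delta=\delta_j$. If $1/E_0-b_j\le3\delta/4$, it also holds for $j+1$, whatever happens in the epoch. Otherwise

$$\frac\delta2<\frac1{E_0}-\frac1E\le\frac{3\delta}4 \quad (22)$$

and it holds for $j+1$ provided that some parent passes the test. Since $\sum_jp_j=p$, it suffices to show that under (22) the epoch fails with probability at most $p_j$.

We write the quadratic form as

$$q(u)=\langle\psi_u|H|\psi_u\rangle\Big(\frac1E-\frac1{R(\psi_u)}\Big) \quad (23)$$

By (H1), (22) and $1/E<1$, the spectrum of $M$ lies in $[-3\kappa\delta/4,\kappa]$. On the unit vectors of the subspace in (H2) we have $q\le-\delta/4$. By the min-max principle, at least $D$ eigenvalues of $M$ are at most $-\delta/4$. Thus Section 3.1 applies, and Lemma 2 settles the case of an exploration epoch.

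Now consider a refinement epoch. The condition $\psi_u\perp G$ defines a subspace of codimension at most $D$. On its unit vectors, (4), (22) and (23) give $q\ge\gamma-3\delta/4>0$. Therefore $P$ has rank $D$, and all other eigenvalues of $M$ are at least $\gamma-3\delta/4$. The elite has $1/R\ge b_j$, so by (23) it satisfies

$$\frac{\kappa\delta}4\ge q\ge-\frac{3\kappa\delta}4(1-Z)+\Big(\gamma-\frac{3\delta}4\Big)Z\ge-\frac{3\kappa\delta}4+\gamma Z$$

Hence $Z\le\kappa\delta/\gamma$, and Lemma 3 applies with $z=2\kappa\delta/\gamma\le1/2$. The runs are independent and each fails with probability at most $e^{-m}$. All of them fail with probability at most $p_j$. ∎

If $\delta_JE_0\le1/2$, then (20) implies

$$R(\psi_{u^{(J)}})\le1/b_J\le E_0+2E_0^2\delta_J \quad (24)$$

Thus, for $\varepsilon\le1$, the elite is an $\varepsilon$-solution at the first $J$ with $\delta_J\le\varepsilon/(2E_0^2)$. Any upper bound on $E_0$ can be used to choose $J$.

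**Corollary 1 (a fixed matrix).** *Let $H$ be a symmetric $n\times n$ matrix, $n\ge4$, scaled to have spectrum in $[1,2]$. Let $\Delta\ge0$ be a known lower bound on $E_1-E_0$. For fixed $p$ and $\exp(-e^n)\le\varepsilon\le1/2$, the GA finds an $\varepsilon$-solution from any initial vector, with probability at least $1-p$, using*

$$O\Big(\frac{n\log(n/\varepsilon)}{\max\{\Delta,\varepsilon\}}\Big) \quad (25)$$

*comparisons.*

*Proof.* Use the standard basis, $n_j=n$, $\kappa=2$ and $\gamma=\Delta/4$. There are $J=O(\log(1/\varepsilon))$ epochs. By (21) and a geometric sum, exploration costs $O(n\log(nJ)/\max\{\Delta,\varepsilon\})$. Refinement occurs only if $\varepsilon=O(\Delta)$, and it costs $O(J(n+\log J)/\Delta)$. Finally, $\log J=O(n)$. ∎

The factor $n\log(1/\varepsilon)$ is necessary, by the counting argument of [13]. Take $H=2I-vv^T$ with $v$ a uniform unit vector. For a fixed unit vector $u$, the error $1-(u\cdot v)^2$ has density proportional to $y^{(n-3)/2}(1-y)^{-1/2}$ on $(0,1)$. It is therefore at most $\varepsilon$ with probability at most $\varepsilon^{(n-1)/2}$. For a fixed random seed, $Q$ comparisons allow only $2^Q$ outputs. Success with probability $1/2$ thus requires $Q\ge\frac{n-1}2\log_2(1/\varepsilon)-1$.

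*3.3. Cost of solving the Schrödinger equation*

We return to the systems of Section 2.2. We say that the ground states have *smoothness $r$* if, for some $B$,

$$\sum_k\omega_k^{r+2}\langle e_k|\varphi\rangle^2\le B\qquad\text{for all unit }\varphi\in G \quad (26)$$

This always holds for $r=0$, because $G$ is a finite-dimensional subspace of the domain of $H_{\rm ref}$.

**Theorem 2.** *Assume (9) and (26), and take $\gamma>0$ in (4). Run the GA with $\kappa=3$ and $n_j=\lceil C_0\,\delta_j^{-d/(2r+2)}\rceil$, where $C_0$ is sufficiently large in terms of $c,d,r,B$. For $\varepsilon\le1/2$ and any initial chromosome, it finds an $\varepsilon$-solution with probability at least $1-p$ using*

$$O\big(\varepsilon^{-d/(2r+2)}+\log(1/\varepsilon)\log(1/p)\big) \quad (27)$$

*comparisons. The implied constant depends only on $c,d,r,B,K,\nu_1,\gamma$ and $C_0$. If $p$ is fixed and $\mu=n_j-1$ in the refinement epochs, the number of generations is $O(\log(1/\varepsilon))$.*

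*Proof.* By (9), for every $\psi$,

$$|\langle\psi|V|\psi\rangle|\le K\|\psi\|\,\|(H_{\rm ref}+1)^{1/2}\psi\|\le\tfrac12\langle\psi|H_{\rm ref}+K^2+1|\psi\rangle$$

Therefore

$$\sum_k\omega_k\langle e_k|\psi\rangle^2\le\langle\psi|H|\psi\rangle\le3\sum_k\omega_k\langle e_k|\psi\rangle^2 \quad (28)$$

This proves $H\ge1$, $E_0\le3\omega_1$ and (H1).

Let $\varphi_n$ be the projection of a unit $\varphi\in G$ onto $e_1,\dots,e_n$, and let $\eta=\varphi-\varphi_n$. By (26), (28), (9) and the choice of $C_0$, for $n=n_j$ we have

$$\|\eta\|^2\le\langle\eta|H|\eta\rangle\le3B\,\omega_{n+1}^{-(r+1)}\le\delta_j/8 \quad (29)$$

So $\|\varphi_n\|^2\ge7/8$, and the projection is injective on $G$. Since $(H-E_0)\varphi=0$,

$$\frac1{E_0}-\frac1{R(\varphi_n)}=\frac{\langle\eta|H-E_0|\eta\rangle}{E_0\langle\varphi_n|H|\varphi_n\rangle}\le\frac{\delta_j}7$$

This proves (H2).

By (24), $J=O(\log(1/\varepsilon))$ epochs suffice. The number of exploration epochs is bounded independently of $\varepsilon$, and together they cost $O(\log(1/p))$. The lengths $n_j$ grow geometrically, so the refinement epochs cost $O(n_J+J\log(J/p))$. This gives (27). For $\mu=n_j-1$, each refinement run has $O(1)$ generations, and for fixed $p$ each epoch has $O(1)$ runs. ∎

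In particular, each of the systems (a)-(c) is solved with $O(\varepsilon^{-d/2})$ comparisons. For the confined hydrogen atom in three dimensions, this is $O(\varepsilon^{-3/2})$. The next lemma, proved by standard arguments [14, 15], shows that the constants are uniform over $\mathcal V_r$.

**Lemma 4.** *There is a $\Lambda=\Lambda(d,r,K)$ such that, for every $V\in\mathcal V_r$, the ground state is simple and its positive unit representative satisfies*

$$\Lambda^{-1}\le\varphi\le\Lambda,\qquad E_1-E_0\ge\Lambda^{-1},\qquad \|\varphi\|_{H^{r+2}}\le\Lambda \quad (30)$$

*Proof.* By the Feynman-Kac formula, the kernel of $e^{-(H_{\rm ref}+V)}$ lies between $e^{-K}$ and $e^{K}$ times the kernel of $e^{-H_{\rm ref}}$. On the periodic box, the latter is bounded above and below by positive constants. The Perron-Frobenius theorem then shows that $\varphi$ is simple and positive. Since $\varphi$ is an eigenfunction of this kernel, $\max\varphi/\min\varphi\le\Lambda_0(d,K)$. With $\|\varphi\|=1$, this gives the first bound.

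Let $\int f\varphi^2=0$ and $\bar f=\int f$. Integration by parts and the Poincaré inequality give

$$\langle f\varphi|H-E_0|f\varphi\rangle=\frac12\int|\nabla f|^2\varphi^2\ge\frac{2\pi^2}{\Lambda_0^2}\int(f-\bar f)^2\varphi^2\ge\frac{2\pi^2}{\Lambda_0^2}\int f^2\varphi^2$$

which is the second bound. Finally, $\frac12\nabla^2\varphi=(V+K^2+2-E_0)\varphi$ and $|K^2+2-E_0|\le K$. Hence $\|\varphi\|_{H^{i+2}}\le C\|\varphi\|_{H^i}$ for $0\le i\le r$, and the third bound follows by induction. ∎

Thus a single choice of parameters attains (27) for all $V\in\mathcal V_r$. The parameters $r$ and $K$ need not be known.

**Corollary 2 (unknown smoothness).** *There is an island version of the GA, depending only on $d$ and $p$, with the following property. For all $r$, $K$ and $V\in\mathcal V_r$, a budget of $Q$ comparisons gives energy error $O(Q^{-(2r+2)/d})$ as $Q\to\infty$, with probability at least $1-p$.*

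*Proof.* Enumerate the integer pairs $(r_i,K_i)$ with $r_i\ge0$ and $K_i\ge1$. Island $i=1,2,\dots$ runs the GA for the pair $(r_i,K_i)$ with $\lfloor Q/(2i^2)\rfloor$ comparisons. If its record $b$ is positive, then $1/b-K_i^2-2$ bounds the unshifted energy of its elite from above, even if its parameters are wrong. Return the elite with the smallest such bound. The island with the pair $(r,\lceil K\rceil)$ receives a fixed fraction of the budget, so (24) and (27) give the claim. ∎

**Corollary 3 (excited states).** *Assume (9). Suppose that the lowest eigenvalues $\lambda_0<\dots<\lambda_k$ of $H$ are simple and that their unit eigenfunctions $\varphi_i$ satisfy the bound in (26). Suppose also that positive lower bounds on the gaps up to $\lambda_{k+1}$, and a number $L\ge\lambda_{k+1}$, are known. For fixed $k$ and $p$, $O(\varepsilon^{-d/(2r+2)})$ comparisons give, with probability at least $1-p$, unit functions $\psi_0,\dots,\psi_k$ with $\langle\psi_i-\varphi_i|H|\psi_i-\varphi_i\rangle=O(\varepsilon)$ for suitable signs of the $\varphi_i$.*

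*Proof.* We use induction on $k$, dividing $p$ equally among the states. The case $k=0$ is Theorem 2 with (5). For the next state, apply the GA to

$$H'=H+L\sum_{i<k}|\psi_i\rangle\langle\psi_i|$$

Hypothesis (H1) holds with $\kappa=3(1+kL)$. Replacing each $\psi_i$ by $\varphi_i$ changes $H'$ by $O(\sqrt\varepsilon)$ in operator norm. The resulting operator has the simple ground state $\varphi_k$ and gap $\lambda_{k+1}-\lambda_k$.

For small $\varepsilon$, therefore, $H'$ has a simple lowest eigenvalue $E'$, at least half that gap, and $\|(H'-E')\varphi_k\|=O(\sqrt\varepsilon)$. By the spectral theorem, $\langle\varphi_k|H'-E'|\varphi_k\rangle$ is at most the square of this norm divided by the gap, so it is $O(\varepsilon)$.

Let $\eta$ be the truncation error of $\varphi_k$. The nonnegative form $H'-E'$ takes a value at most $O(\varepsilon)+2\langle\eta|H'|\eta\rangle$ on $\varphi_k-\eta$. By (29) with a larger $C_0$, (H2) holds for $H'$ as long as $\delta_j$ exceeds a constant multiple of $\varepsilon$. Theorem 1 then gives an $O(\varepsilon)$-solution $\psi_k$ for $H'$ at the stated cost. Since $\varphi_k$ is also an $O(\varepsilon)$-solution for $H'$, applying (5) to both and using $H\le H'$ completes the step. ∎

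*3.4. Optimality among numerical methods*

A *linear measurement* returns the exact value of a real affine functional of $V$. Examples are a point value or Fourier coefficient of $V$, a matrix element of $H$, and the energy $R(\psi)$ of a chosen trial function. A method may choose its measurements randomly and adaptively by measurable rules, with unlimited computation between them.

**Theorem 3.** *There are $c_0,\varepsilon_0>0$, depending only on $d,r,K$, such that the following holds for $\varepsilon\le\varepsilon_0$. Suppose that a method uses at most $c_0\,\varepsilon^{-d/(2r+2)}$ linear measurements, or at most that many arbitrary yes/no questions about $V$. Then, for some $V\in\mathcal V_r$, it returns an $\varepsilon$-solution with probability less than $1/2$.*

*Proof.* We first show that an accurate wave function nearly determines the potential within a large family. Constants denoted by $C$ depend only on $d,r,K$.

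Fix a smooth function $\Theta\ne0$ with compact support in $(0,1)^d$, with integral zero and with derivatives of orders $0,\dots,r$ bounded by $K$. Divide the box into $N=h^{-d}$ cubes of side $h$ with lower corners $x_i$, and define

$$V_y(x)=h^r\sum_{i=1}^Ny_i\,\Theta\Big(\frac{x-x_i}{h}\Big),\qquad y\in[-1,1]^N \quad (31)$$

These potentials belong to $\mathcal V_r$. The difference $f=V_y-V_{y'}$ satisfies

$$\|f\|=h^r\|\Theta\|\,\frac{|y-y'|}{\sqrt N},\qquad \|f\|_{H^1}\le Ch^{-1}\|f\| \quad (32)$$

Let $H,H'$ be the two Hamiltonians, with positive unit ground states $\varphi,\varphi'$ and energies $E_0,E_0'$. Suppose that one function is an $\varepsilon$-solution for both. By (5) and (30), either $\varphi-\varphi'$ or $\varphi+\varphi'$ has $H^1$ norm at most $C\sqrt\varepsilon$. Positivity gives $\|\varphi+\varphi'\|\ge\sqrt2$, so for small $\varepsilon$ it is the difference that is small.

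The eigenvalue equations give $(H'-E_0')(\varphi-\varphi')=(E_0-E_0'-f)\varphi$. Taking the inner product with $f$, we obtain

$$\int f^2\varphi=(E_0-E_0')\int f\varphi-\langle f|H'-E_0'|\varphi-\varphi'\rangle \quad (33)$$

The left side is at least $\|f\|^2/\Lambda$. By the variational principle,

$$|E_0-E_0'|\le\max\Big\{\Big|\int f\varphi^2\Big|,\Big|\int f\varphi'^2\Big|\Big\}\le\Lambda\|f\|$$

Since $f$ has mean zero on every cube, the Poincaré inequality gives $|\int f\varphi|\le Ch\|f\|\|\nabla\varphi\|$. By (32), the last term of (33) has absolute value at most $C\sqrt\varepsilon\,h^{-1}\|f\|$. Altogether,

$$(\Lambda^{-1}-Ch)\|f\|^2\le C\sqrt\varepsilon\,h^{-1}\|f\|$$

For small $h$, this and (32) imply $|y-y'|\le C_1\sqrt\varepsilon\,h^{-(r+1)}\sqrt N$. Put $\rho=1/50$, and let $1/h$ be the largest integer with $C_1\sqrt\varepsilon\,h^{-(r+1)}\le\rho$. For suitable $c_0$ and $\varepsilon_0$, we then have $N\ge\max\{4,\,2c_0\varepsilon^{-d/(2r+2)}\}$ and

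$$|y-y'|\le\rho\sqrt N\quad\text{whenever }V_y\text{ and }V_{y'}\text{ share an }\varepsilon\text{-solution} \quad (34)$$

We now show that $N/2$ measurements cannot locate $y$ this accurately. The use of a Gaussian prior for such bounds is a known technique [16]. Fix the random seed of the method. Its measurements are affine in $y$, so we may run it for every $y\in\mathbb R^N$, stopping it arbitrarily if it is undefined on the answers received. Let $\Omega\subset[-1,1]^N$ be the set on which it succeeds.

Suppose first that $y$ is standard Gaussian. Conditioning on one measurement at a time shows that, given all the answers, $y$ is a Gaussian with identity covariance on an affine subspace of dimension $k\ge N/2$. The answers determine the output. By (34), the points of $\Omega$ with these answers lie within distance $\rho\sqrt N$ of any one of them, say $y_0$. Their conditional probability is at most

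$$e^{N/2}\,\mathbb E\,e^{-|y-y_0|^2/(2\rho^2)}\le e^{N/2}\rho^k\le(e\rho)^{N/2}$$

where we bounded the Gaussian density by $(2\pi)^{-k/2}$.

On $[-1,1]^N$, the uniform density is at most $(\pi e/2)^{N/2}$ times the standard Gaussian density. Hence, for uniform $y$,

$$\mathbb P(y\in\Omega)\le(\pi e^2/100)^{N/2}\le2^{-N} \quad (35)$$

A method with at most $N/2$ yes/no questions has at most $2^{N/2}$ outputs. Applying (35) with no measurements to each output, it succeeds with probability at most $2^{-N/2}$. In both cases, averaging over the seed gives a $y$ for which the success probability is less than $1/2$. ∎

Theorems 2 and 3, with Lemma 4, give our main conclusion. **For fixed $p$, the number of queries needed to find an $\varepsilon$-solution on $\mathcal V_r$ is of exact order $\varepsilon^{-d/(2r+2)}$, and the GA attains this order with fitness comparisons alone.**

## 4. Discussion

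The GAs of [1-4] were assessed through examples. The GA studied here has a proven error bound and an optimal order of cost, and it finds the energy together with the wave function. Its record also gives, at every stage, an upper bound on the energy that holds with certainty. Table 2 compares it with the closest earlier work.

**Table 2.** Guarantees for an $n\times n$ Hamiltonian with relative gap $\Delta$ and for the continuous equation, at fixed failure probability.

| Method | Information used | Matrix problem | Continuous problem |
|---|---|---|---|
| GA of [4] | Residual values, given $E$ | No guarantee | No guarantee |
| Random search [5] | Exact line searches | Almost sure convergence; sublinear bound on the residual | Not treated |
| Random search [6] | Exact line searches | $O\big(\sqrt n\,(2/\Delta)^{(n-2)/2}+\frac n\Delta\log\frac1\varepsilon\big)$ | Not treated |
| This work | Comparisons | $O\big(\frac{n\log(n/\varepsilon)}{\max\{\Delta,\varepsilon\}}\big)$ | $O(\varepsilon^{-d/(2r+2)})$, optimal |

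The entry for [6] combines its bound on the time to reach error $\Delta/2$ with its local contraction factor. That analysis assumes a simple extreme eigenvalue. Corollary 1 matches the order of its local rate, replaces the exponential term by $(n/\Delta)\log n$, and requires neither simplicity nor a gap. The two algorithms differ, and we do not claim that the method of [6] is actually slow.

In the theory of evolution strategies, [17] obtained linear rates on convex quadratic functions, and [18] proved linear convergence from a sublevel set of a quantum control problem. In [19], it is shown that an elitist strategy overcomes saddle points under mild conditions. Lemma 2 gives an explicit escape time for the eigenvalue problem, nearly linear in the dimension. Following a regularized overlap, as we do in that lemma, is an idea familiar from the analysis of stochastic power iterations [20].

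For general smooth functions, the three-point method [21] also compares opposite random steps, and it finds stationary points. The methods of [22, 23] escape saddle points using function values or comparisons. They rely on separate routines that search for negative curvature, and their general bounds are polynomial in $1/\varepsilon$. In our GA, ordinary mutation and selection do this work. Accelerated comparison methods exist for convex functions [24], and we do not claim that our dependence on the gap is optimal.

Lower bounds for computing the lowest eigenvalue from point values of the potential are given in [25]. Theorem 3 concerns the wave function and allows all linear measurements. It does not apply to estimating the number $E_0$ alone. It shows that the growth of the exponent with $d$ is unavoidable on $\mathcal V_r$, although special families such as Coulomb systems may admit better exponents with other bases. Theorem 1 applies to any basis that satisfies (H1) and (H2).

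Finally, our cost measure counts exact comparisons. It does not include the arithmetic needed to generate mutants or evaluate their fitness, so the results do not imply that the GA is faster than multigrid in computer time. The constants were chosen to simplify the proofs and are conservative. The quantum neuron and quantum circuit models of [4] are outside the scope of this paper.
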